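\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[Connecting genus one fibred Calabi--Yau threefolds]
{Connecting genus one fibred Calabi--Yau threefolds via non-K\"ahler twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J32, 14D06, 32J17}

\begin{abstract}
We prove Reid's fantasy for Calabi--Yau threefolds with an equidimensional genus one fibration that has only finitely many non-integral fibres, each with a reduced component. Every such threefold is connected to the quintic by bimeromorphic maps and deformations with canonical singularities. No section is assumed, and neither the base nor the degree of a multisection is restricted. For generic fibrations over $\PP^2$, conifold transitions suffice. The connecting threefolds are non-K\"ahler twists of Weierstrass models.
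\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

In this paper a \emph{Calabi--Yau threefold} is a simply connected smooth complex projective threefold with trivial canonical bundle. By a \emph{model} we mean a normal compact complex threefold $Z$, not necessarily K\"ahler, with canonical singularities, $\omega_Z\simeq\cO_Z$ and $H^1(\cO_Z)=0$. Two models are \emph{connected by transitions} if they are joined by a finite chain of bimeromorphic maps and proper flat families of models over discs. Two smooth models are \emph{conifold equivalent} if they are joined by a finite chain of bimeromorphic maps between smooth models, smooth deformations and conifold transitions. A conifold transition contracts disjoint $(-1,-1)$-curves and smooths the resulting nodes, or does the reverse.

Reid \cite{Re} imagined that all Calabi--Yau threefolds are connected in this way, through non-K\"ahler threefolds if necessary. Lee and Oguiso \cite{LO} asked what this could mean for threefolds that do not deform. They joined two rigid ones inside a Hilbert scheme, at the price of all control over the intermediate singularities.

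With control over the singularities, connectedness is known for explicit lists: complete intersections in products of projective spaces (\cite{GH}, \cite{Wa}) and toric hypersurfaces (see \cite{AGNT}). It is also known for elliptic fibrations \emph{with a section}, since these have Weierstrass equations whose coefficients can be moved (\cite{Gra}, \cite{Gro}; see \cite{AGNT}).

A genus one fibration without section is a different matter. Its class in the Tate--Shafarevich group is discrete, and disappears when the Jacobian is smoothed (\cite{DG}, \cite{Ca}). Morrison and Taylor \cite{MT} treated fibrations with a bisection by specializing their equations until the bisection splits. Similar transitions have been observed in examples (see \cite[\S3.3]{AGGO}), but no such equations are available for multisections of high degree. Anderson, Gray, Nally and Taylor \cite{AGNT} list the connectedness of genus one fibred threefolds as one of two missing steps in their approach to Reid's fantasy.

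We prove this connectedness, for multisections of any degree, under conditions on the singular fibres.

\begin{theorem}\label{main}
Let $X$ be a Calabi--Yau threefold and $\pi:X\to S$ a genus one fibration over a normal projective surface. Assume one of the following:
\begin{enumerate}
\item every fibre is a curve with a generically reduced component, and all but finitely many fibres are integral;
\item $S$ is smooth, $-K_S$ is nef and big, and $\pi$ has split Kodaira fibres.
\end{enumerate}
Then $X$ is connected by transitions to the quintic threefold.
\end{theorem}

Here $\pi$ has \emph{split Kodaira fibres} if two conditions hold. First, through each point of $S$ passes a smooth disc whose inverse image is a smooth surface without multiple fibre. Second, along each component of the discriminant, some fibre component of multiplicity one is fixed by the monodromy.

For generic fibrations in the sense of \cite{Ca} over a del Pezzo surface of degree at least three, we obtain the strict form of the fantasy.

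\begin{theorem}\label{conifold}
In case (1), assume that $-K_S$ is very ample (for instance $S=\PP^2$) and that the discriminant divisor has an ordinary double point under each non-integral fibre. Then $X$ is conifold equivalent to the quintic threefold.
\end{theorem}

The quintic has a conifold transition to a connected sum of copies of $S^3\times S^3$ \cite{Fr2}. So in both theorems $X$ reaches the threefolds which Reid placed at the centre of his picture.

We shall see that $X$ is bimeromorphic to a \emph{twist} of a Weierstrass threefold $W\to S$ with trivial canonical sheaf, that is, to $W$ reglued by local translations. The two theorems then come from the following one, in which the twist need not be algebraic.

\begin{theorem}\label{twists}
Let $S$ be a smooth surface with $-K_S$ nef and big, and let $W\to S$ be a Weierstrass threefold which is a singular model. Then every twist of $W$ is connected by transitions to the quintic threefold.
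\end{theorem}

The theory of twists is due to Kodaira \cite{Kod} and Nakayama \cite{Na}. The role of the nodes of the Jacobian was found in \cite{DG} and \cite{Ca}. The new step is Lemma \ref{key}, which uses one node to remove the period condition that obstructs the deformation of a twist. What remains is a question about monodromy. We treat it by vanishing lattices, as Beauville \cite{Be} did for hypersurfaces, using the following result \cite[Theorem 2.9]{Ja}.

\begin{theorem}[Janssen]\label{janssen}
Let $\Lambda$ be a unimodular skew-symmetric lattice. Let $\Phi\subset\Lambda$ be a generating set which contains $\alpha,\beta$ with $\langle\alpha,\beta\rangle=1$ and is one orbit of the group generated by the transvections along its elements. Then every primitive vector congruent modulo $2\Lambda$ to an element of $\Phi$ belongs to $\Phi$.
\end{theorem}

Our chains leave the K\"ahler category, so they say nothing about connectedness through projective threefolds alone. We also do not treat all genus one fibrations; in particular, multiple fibres are excluded.

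Section \ref{toy} shows the idea in a toy case. Section \ref{setup} introduces the twists and relates them to $X$. Section \ref{monodromy} computes the monodromy, and Section \ref{connect} connects the twists when $-K_S$ is very ample. Section \ref{bases} deals with the other bases and proves the theorems above.

\section{Toy example: removing a twist in dimensions two and three}\label{toy}

Let $\rho:J\to\PP^1$ be a smooth Weierstrass K3 surface. Its twists are classified by the group
$$H^1(\PP^1,\cO(-2))\,/\,H^1(\PP^1,R^1\rho_*\Z),$$
a quotient of $\C$. So every twist is a deformation of $J$, through surfaces which are mostly non-algebraic.

Over a rational surface, the copy of $\C$ appears in $H^2$ instead of $H^1$. It is now an obstruction rather than a parameter. A twist is labelled by an integral class $\gamma$, and exists only where a period $\Pi_\gamma$ vanishes. We have no global control over this transcendental hypersurface.

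Suppose, however, that at points of another hypersurface $t=0$ we may replace $\Pi_\gamma$ by $\Pi_\gamma+mt$, for any integer $m$. For example, take the plane with coordinates $(t,w)$, and $\Pi_\gamma=w(w-1)$. The points $(0,0)$ and $(0,1)$ lie on different components of $\Pi_\gamma=0$, but both lie on the curve
$$w(w-1)+mt=0 .$$
For large $m$ this curve follows any given path in $t=0$ as closely as we like. In effect we can travel along $t=0$ and ignore the period. In our situation $t=0$ will be the locus of nodal Weierstrass threefolds, and the change of $m$ will be a bimeromorphic modification of one fibre.

\section{Weierstrass threefolds and their twists}\label{setup}

We use the following notation throughout.

\begin{notation}\
\begin{itemize}
\item $S$ is a smooth projective rational surface and $L=\cO_S(-K_S)$.
\item $V=H^0(L^2)\oplus H^0(L^4)\oplus H^0(L^6)$. For $v=(a,b,c)\in V$ we put $F_v=x^3+ax^2+bx+c$.
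\item $\rho:W_v\to S$ is the family of projective cubics $y^2=F_v$. Its singular points are those of the surface $F_v=0$ in the total space of $L^2$. Each fibre contains at most one of them.
\item $y^2=x^3+fx+g$ is the equation obtained by completing the cube, and $\Delta=4f^3+27g^2$. We may use $(a,f,g)$ as coordinates on $V$.
\item $\cG$ is the sheaf of holomorphic sections of $\rho$ avoiding the singular points of the fibres. It acts on $W_v$ by translations.
\item A threefold is \emph{nodal} if it is singular and has only ordinary double points. For smooth or nodal models, $Z\approx Z'$ means that their analytic small resolutions are conifold equivalent.
\end{itemize}
\end{notation}

\subsection{Twists and periods}

Regluing $W_v$ by a cocycle with values in $\cG$ gives a compact complex space, called a \emph{twist}. It is locally isomorphic to $W_v$ over $S$. Translations preserve the $3$-form and act trivially on $R^i\rho_*\cO$. So every twist of $W_v$ is a model if $W_v$ has canonical singularities, which is an open condition on $v$.

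The sheaf $\cG$ is the degree zero part of $R^1\rho_*\cO^*$, and $R^1\rho_*\cO=\cO_S(K_S)$. Hence there is an exact sequence (cf.\ \cite{Na})
\begin{equation}\label{exp}
0\longrightarrow R^1\rho_*\Z\longrightarrow\cO_S(K_S)\longrightarrow\cG\longrightarrow0 .
\end{equation}
The zero section splits $R\rho_*\Z$ as $\Z\oplus R^1\rho_*\Z[-1]\oplus\Z[-2]$. Since $S$ has no odd cohomology, $H^2(S,R^1\rho_*\Z)=H^3(W_v,\Z)$. We write $\Pi_\gamma(v)\in H^2(S,K_S)=\C$ for the image of $\gamma\in H^3(W_v,\Z)$. If $W_v$ is smooth, this is the period $\int\gamma\wedge\Omega$ of the natural $3$-form, up to a universal constant. As $H^1(S,K_S)=0$, we get
$$H^1(S,\cG)=\{\gamma\in H^3(W_v,\Z)\mid\Pi_\gamma(v)=0\}.$$
We denote the corresponding twist by $W_v^\gamma$.

Any class $\gamma\in H^3(W_v,\Z)$ extends to the total space of the family over a small ball $B$ around $v$. We keep the name $\gamma$ for its restrictions to nearby members.

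\begin{lemma}\label{family}
The function $\Pi_\gamma$ is holomorphic on $B$. If a polydisc $T$ maps holomorphically into $\{\Pi_\gamma=0\}$, the twists $W_u^\gamma$ $(u\in T)$ form a proper flat family. If they are all smooth or nodal, they are all equivalent under $\approx$.
\end{lemma}

\begin{proof}
Use (\ref{exp}) over $S\times B$ and over $S\times T$. We have $H^2(S\times B,K_S)=\cO(B)$, which gives the first assertion. Over $T$ the image of $\gamma$ in $\cO(T)$ is zero. So $\gamma$ comes from $H^1(S\times T,\cG)$, and we can reglue the whole family.

For the last assertion we may work near the origin of a disc with coordinate $z$. At each node of the central fibre the family has an equation $x_1x_2-x_3x_4=\varphi(z)$. Take a simultaneous small resolution of the nodes with $\varphi\equiv0$. The other nodes are smoothed for small $z\ne0$. The result is a conifold transition or a smooth deformation.
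\end{proof}

Let $W_v$ be nodal and let $q$ be a node. Its link is $S^2\times S^3$, so $H^3_{\{q\}}(W_v,\Z)\simeq\Z$. Let $\delta_q\in H^3(W_v,\Z)$ be the image of a generator. On a nearby smooth member it is Poincar\'e dual to the vanishing sphere.

\begin{lemma}\label{node}
Assume that $L^6$ is generated by sections.
\begin{enumerate}
\item The function $t_q=\Pi_{\delta_q}$ is a unit times the critical value of $F_u$ near $q$. In particular $dt_q\neq0$, and $t_q=0$ is the locus where the node persists.
\item If $\Pi_\gamma(v)=0$, then $W_v^{\gamma+m\delta_q}$ is bimeromorphic to $W_v^\gamma$ for all $m\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Smooth members are dense by Bertini's theorem. On them the assertion is the usual formula for the period over the vanishing sphere of $\sum_{i=1}^4x_i^2=t$. The differential of the critical value is evaluation at $q$.

(2) Write $W=W_v$. Let $U$ be a small ball around $P=\rho(q)$, and $N\subset W_U$ a small Stein conical neighbourhood of $q$. A local plane through the node gives a line bundle on $N\setminus q$ whose Chern class generates $H^2(N\setminus q,\Z)$. We have $H^2(W_U,\cO)=0$ and $H^3(W_U,\Z)=0$, so $H^2(W_U,\cO^*)=0$. By the Mayer--Vietoris sequence, the bundle extends to a line bundle $M$ on $W_U\setminus q$. After adding a multiple of the zero section, $M$ has degree zero on the fibres over $U\setminus P$. It then defines $\tau\in\cG(U\setminus P)$.

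Regard $\tau$ as a cocycle for the covering $\{U,S\setminus P\}$. Its class in $H^3(W,\Z)$ is, up to sign, the Mayer--Vietoris coboundary of $c_1(M)$ for the covering $\{W_U,W_{S\setminus P}\}$. By naturality this equals the coboundary for $\{W_U,W\setminus q\}$, and then for $\{N,W\setminus q\}$. So it is $\pm\delta_q$.

Thus $W^{\gamma+m\delta_q}$ is obtained from $W^\gamma$ by regluing $W_U$ with $\pm m\tau$. By Levi's extension theorem the coordinates of $\tau$ are meromorphic on $U$. So translation by $\tau$ is a bimeromorphic map of $W_U$.
\end{proof}

For instance, $W_v^\gamma$ with $\gamma=\sum m_q\delta_q$ deforms along $\sum m_qt_q=0$. This is Friedman's smoothing relation \cite{Fr1} in the present setting.

\subsection{Genus one fibrations as twists}

Let $\pi:X\to S$ be a genus one fibration of a Calabi--Yau threefold; we do not yet assume that $S$ is rational. A \emph{numerical section} is an element of $H^0(S,R^2\pi_*\Z)$ of degree one on the general fibre. It need not come from $H^2(X,\Z)$.

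\begin{proposition}\label{istwist}
If $S$ is smooth and $\pi$ has a numerical section, then $S$ is rational and $X$ is bimeromorphic over $S$ to a twist $W_v^\gamma$, where $W_v$ has canonical singularities. If $W_v$ is smooth, $\gamma$ is a torsion class.
\end{proposition}

\begin{proof}
The sheaf $R^2\pi_*\cO_X=R^2\pi_*\omega_X$ is torsion free \cite{Kol}, hence zero. So, over the members $U_i$ of a finite Stein covering of $S$, the numerical section comes from line bundles $M_i$. The divisor of a nonzero section of $M_i$ has exactly one horizontal component. It is a meromorphic section $\sigma_i$ of $\pi$.

The invariants of the Jacobian of the generic fibre are rational sections $f$, $g$ of the fourth and sixth powers of $\pi_*\omega_{X/S}=L$. Let $Y$ be the inverse image of a small general disc transverse to a curve in $S$. It is a smooth surface with trivial canonical bundle and with a section. By \cite{Kod} it is the minimal resolution of the Weierstrass surface defined by $f$ and $g$ on the disc. In particular $f$ and $g$ have no poles, and they define a normal Gorenstein threefold $W$ over $S$. The bimeromorphic map
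$$\varphi_i:X_{U_i}\dashrightarrow W_{U_i},\qquad z\longmapsto z-\sigma_i,$$
takes the $3$-form of $X$ to a generator of $\omega_W$. So $W$ has canonical singularities.

The surface $S$ is simply connected, $p_g(S)=0$, and $-12K_S$ is effective. If $2K_S$ were effective, $K_S$ would be torsion, hence trivial, which is impossible. So $S$ is rational by Castelnuovo's criterion.

The maps $\varphi_i$ and $\varphi_j$ differ by translation by the meromorphic section $\tau_{ij}=\sigma_j-\sigma_i$ of $W$. On a surface $Y$ as above, $M_i$ and $M_j$ have the same degree on each fibre component. Distinct components of multiplicity one have distinct classes in the discriminant group of the fibre. Hence $\sigma_i$ and $\sigma_j$ meet the same component. It follows that $\tau_{ij}$ is a section of $\cG$ outside a discrete analytic set. Shrink the $U_i$ so that these sets become finite, and remove each of their points from all but one $U_i$. Now $\{\tau_{ij}\}$ is a cocycle in $\cG$, and the $\varphi_i$ glue to a bimeromorphic map $X\dashrightarrow W^\gamma$.

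If $W$ is smooth, an ample divisor of $X$ gives a line bundle on $W^\gamma$ of some fibre degree $n>0$. Subtracting $n$ times the local zero sections gives sections of $\cG$ over the $U_i$, with coboundary $\pm n\tau_{ij}$. So $n\gamma=0$.
\end{proof}

\begin{lemma}\label{numsec}
In both cases of Theorem \ref{main}, $S$ is smooth and $\pi$ has a numerical section. In case (1), the threefold $W_v$ of Proposition \ref{istwist} is smooth over every point whose fibre in $X$ is integral. In particular its singularities are isolated. Moreover $-K_S$ is nef.
\end{lemma}

\begin{proof}
\emph{Case (1).} Take a smooth point of a fibre and a smooth surface germ transverse to the fibre there. This germ maps isomorphically onto the germ of $S$. So $S$ is smooth, $\pi$ is flat, and $\pi$ has local sections. The degree map $R^2\pi_*\Z\to\Z$ is then surjective, and its kernel has finite support. Hence a numerical section exists.

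A flat family of integral curves of genus one, with a section in the smooth locus, is its own Weierstrass model. So $W_v$ is locally isomorphic to $X$ near the integral fibres.

Suppose that $K_S\cdot\Gamma>0$ for an irreducible curve $\Gamma$. Then $f$ and $g$ vanish on $\Gamma$. By adjunction,
$$(-6K_S-\Gamma)\cdot\Gamma\le2-5K_S\cdot\Gamma<0,$$
so $g$ vanishes twice on $\Gamma$. Then $W_v$ is singular along a curve, a contradiction.

\emph{Case (2).} Along each component of the discriminant, assign degree one to the fixed fibre component of multiplicity one, and degree zero to the others. This is a numerical section outside a finite set. We extend it over a point $P$ of that set.

Let $F$ be the fibre over $P$. Choose a coordinate $s$ on a small bidisc $U$ around $P$ such that the surfaces $Y_s\subset X_U$ on which $s$ is constant are smooth, and such that $s=0$ meets the discriminant only at $P$. Choose a section over $U$. Then $H_2(X_U,\Z)=R\oplus\Z[F]$, where $R$ is the root lattice spanned by the components of $F$ missing the section.

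The $Y_s$ form a simultaneous resolution of their Weierstrass surfaces, and the exceptional curves are the fibre components missing the section. By Brieskorn's description of simultaneous resolutions (see \cite{KM}), the exceptional curves of $Y_s$ form a basis of a parabolic root subsystem of $R$. So they are part of a $\Z$-basis of $R$. Hence, for a fixed $s\ne0$, some class in $H^2(X_U,\Z)$ has degree one on $F$ and the prescribed degrees on these curves. It then has the prescribed degree on every fibre component of $Y_s$. Since $\pi(Y_s)$ meets every branch of the discriminant at $P$, this class is the required extension.
\end{proof}

\section{Monodromy with one singular point fixed}\label{monodromy}

In this section and the next, \emph{$L$ is very ample}. Let $\cD\subset V$ be the locus of singular members, and $\cC\subset\cD$ the locus of members with a singular point which is not a node.

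\begin{lemma}\label{jets}
Let $q_1,\dots,q_r$ be points of the total space of $L^2$ over distinct points of $S$. Let $0\le k_i\le3$ and $\sum(k_i+1)\le7$. Then the $k_i$-jets of $F_v$ at the $q_i$ can be prescribed freely, except that the coefficient of $x^3$ is $1$.
\end{lemma}

\begin{proof}
Since $L$ is very ample, $H^0(L^n)$ surjects onto $\bigoplus L^n/\mathfrak m_{P_i}^{e_i}L^n$ for distinct points $P_i$ whenever $\sum e_i\le n+1$. Expand $F_v$ locally in powers of $x-x(q_i)$. Choose $a$, then $b$, then $c$, using $e_i=\max(k_i-1,0)$, $k_i$ and $k_i+1$ respectively.
\end{proof}

A singular point at a given $q$ imposes four linear conditions, and $q$ moves in a threefold. Degeneracy of the Hessian is one further irreducible condition. So $\cD$ and $\cC$ are irreducible, of codimension one and two. A general member $W_v$ of $\cD$ (resp.\ $\cC$) has exactly one singular point $q$. It is of type $A_1$ (resp.\ $A_2$), and $\partial_x^2F_v(q)\ne0$.

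Fix such a $v$, and put $W=W_v$. Let $V'\subset V$ be the affine subspace of members with the same $2$-jet (resp.\ $3$-jet) at $q$. By finite determinacy, the family over $V'$ is locally trivial near $q$. By Lemma \ref{jets}, the members with another singular point form an irreducible hypersurface $\cD'\subset V'$. A general member of $\cD'$ has exactly one other singular point, a node. Indeed, a degenerate point has codimension two, and the critical values at two nodes have independent differentials.

By Poincar\'e duality $H^3(W,\Z)=H_3(W\setminus q,\Z)$. Put
$$\Lambda=H^3(W,\Z)/\Z\delta_q\quad\text{in case }A_1,\qquad\Lambda=H^3(W,\Z)\quad\text{in case }A_2 .$$
The intersection form descends to $\Lambda$. Let $\Phi\subset\Lambda$ be the set of vanishing cycles, with both signs, along paths in $V'\setminus\cD'$ from $v$ to general points of $\cD'$.

\begin{proposition}\label{lattice}
The group $\Lambda$ is a unimodular lattice generated by $\Phi$. In case $A_1$, the pair $(\Lambda,\Phi)$ satisfies the assumptions of Theorem \ref{janssen}.
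\end{proposition}

\begin{proof}
All homology is integral. Let $D=\{\sigma=0\}$ be a general curve in $|L|$ through $\rho(q)$. It is smooth. The surface $W_D$ is smooth outside $q$ by Bertini's theorem. It has an $A_1$ point at $q$, because $W$ has a local equation $y^2=x^2+h$, where $h$ is a function on $S$ of multiplicity two.

Consider the line $v+\lambda(0,0,\sigma^6)$, $\lambda\in\C$. It lies in $V'$. After moving $v$ slightly in $V'$, we may assume that it meets $\cD'$ only at general points. Let $\cY$ be the total space of this family with $\{q\}\times\C$ removed. It is smooth, and the critical points of $\lambda$ are the additional nodes. Since the family is locally trivial near $q$, the space $\cY$ is obtained from $W\setminus q$, up to homotopy, by attaching $4$-cells along vanishing cycles.

\medskip
\emph{Claim.} $H_3(\cY)=0$, and $H_2(\cY)$ is torsion free.

\emph{Proof of Claim.} Let $M\subset\cY$ be the complement of the zero section. Over $S\setminus D$ we can solve for $\lambda$, so there $M$ is the vector bundle $L^2\oplus L^3$. Over $D$ it is the smooth divisor $Y\times\C$, where $Y$ is $W_D$ without $q$ and the zero section.

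The minimal resolution $\widetilde W_D$ is an elliptic surface with a section and with singular fibres. So $H_1(\widetilde W_D)=H_1(D)$, and $H_2(\widetilde W_D)$ is a unimodular lattice. Intersection with the zero section and with the $(-2)$-curve over $q$ defines a map $H_2(\widetilde W_D)\to\Z^2$. It is onto, because a fibre maps to $(1,0)$ and a class of square $-2$ is primitive. Hence $H_1(Y)=H_1(D)$.

Now compare the homology sequences of the pairs $(M,M\setminus(Y\times\C))$ and $(S,S\setminus D)$. The open parts are homotopy equivalent. By the Thom isomorphism, the relative groups agree in degrees at most three. So $H_2(M)=H_2(S)$. Also $H_3(M)=0$, since $H_3(S)=0$ and the affine surface $S\setminus D$ has $H_3=0$. Finally, $\cY\setminus M=S\times\C$ gives the exact sequence
$$H_3(M)\to H_3(\cY)\to H_1(S)=0\to H_2(M)\to H_2(\cY)\to H_0(S).$$
This proves the Claim.
\medskip

It follows that the vanishing cycles generate $H_3(W\setminus q)$, and that $H_2(W\setminus q)$ is torsion free. Let $N$ be the complement in $W$ of an open conical neighbourhood of $q$. Its boundary is $S^2\times S^3$ in case $A_1$ and a homology sphere in case $A_2$. By Lefschetz duality and universal coefficients, we have an exact sequence
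$$H_3(\partial N)\to H_3(N)\to{\rm Hom}(H_3(N),\Z)\to{\rm Hom}(H_3(\partial N),\Z).$$
It says that the form identifies $\Lambda$ with ${\rm Hom}(\Lambda,\Z)$.

Since $\cD'$ is an irreducible hypersurface in an affine space, $\pi_1(V'\setminus\cD')$ is generated by one conjugacy class of meridians. They act by the transvections $T_\alpha$, $\alpha\in\Phi$. So $\Phi$ is one orbit up to sign. In case $A_1$, Lemma \ref{jets} gives a member of $V'$ with an additional $A_2$ point, which $V'$ unfolds versally. This yields $\alpha,\beta\in\Phi$ with $\langle\alpha,\beta\rangle=1$. As $(T_\alpha T_\beta)^3\alpha=-\alpha$, the set $\Phi$ is one orbit.
\end{proof}

\begin{lemma}\label{moves}
In case $A_1$, every $\gamma\in\Lambda$ can be brought to $0$ by finitely many moves of the following kinds, where $\alpha\in\Phi$:
$$\gamma\longmapsto T_\alpha^{\pm1}\gamma,\qquad\qquad\gamma\longmapsto\gamma\pm\alpha\quad\text{if }\langle\gamma,\alpha\rangle=0 .$$
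\end{lemma}

\begin{proof}
Let $\gamma=d\gamma_0\neq0$ with $\gamma_0$ primitive, and choose $e$ with $\langle\gamma_0,e\rangle=1$. Suppose that $\alpha\in\Phi$ and that $\langle\gamma_0,\alpha\rangle$ is even. The vector $\alpha-\langle\gamma_0,\alpha\rangle e$ is orthogonal to $\gamma$ and congruent to $\alpha$ modulo $2$. Since $\alpha$ is primitive, this vector is an odd multiple of a primitive vector $\alpha'$. By Theorem \ref{janssen}, $\alpha'\in\Phi$. So a move of the second kind changes $\gamma$ by $\alpha$ modulo $2$.

If $\langle\alpha,\beta\rangle=1$, then one of $\alpha$, $\beta$, $T_\alpha\beta$ has even product with $\gamma_0$. So we may first arrange that $\gamma\notin2\Lambda$, that is, $d$ is odd. Now we can change $\gamma$ modulo $2$ by any $\alpha\in\Phi$: use $T_\alpha$ if $\langle\gamma,\alpha\rangle$ is odd, and the move above if it is even.

Write $\gamma\equiv\alpha_1+\dots+\alpha_k\pmod2$ with $\alpha_i\in\Phi$ and $k$ minimal. No nonempty partial sum vanishes modulo $2$, so we can remove $\alpha_k,\dots,\alpha_2$ in turn. The resulting vector is an odd multiple of a primitive vector $\gamma_1\equiv\alpha_1$. By Theorem \ref{janssen} again, $\gamma_1\in\Phi$. Subtracting $\gamma_1$ repeatedly, we reach $0$.
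\end{proof}

\section{Connecting the twists to a Weierstrass threefold}\label{connect}

The smooth members of $V$ are deformations of each other. Let $W_S$ be one of them. In this section we prove the following.

\begin{proposition}\label{veryample}
Let $L$ be very ample, and let $W_v^\gamma$ be a twist.
\begin{enumerate}
\item If $W_v$ is nodal, then $W_v^\gamma\approx W_S$.
\item If $W_v$ is smooth and $\gamma$ is torsion, then $W_v^\gamma\approx W_S$.
\item If $W_v$ is a singular model, then $W_v^\gamma$ is connected by transitions to $W_S$.
\end{enumerate}
\end{proposition}

\subsection{Removing the period condition}

A \emph{triple} $(v,q,\gamma)$ consists of a nodal member $W_v$, a node $q$ and a class $\gamma\in H^3(W_v,\Z)$. We do \emph{not} require that $\Pi_\gamma(v)=0$.

By Lemma \ref{node}(1), there is a small polydisc $B$ centred at $v$ with coordinates $(t,w)$, where $t=t_q$. We choose it so that $\Pi_\gamma$ is holomorphic near $\overline B$ and all members over $B$ are smooth or nodal. For $|m|\gg0$, Rouch\'e's theorem shows that
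$$H_m=\{\Pi_\gamma+mt=0\}\subset B$$
is the graph of a holomorphic function $t=t_m(w)$. By Lemma \ref{family}, the twists $W_u^{\gamma+m\delta_q}$, $u\in H_m$, all lie in one class for $\approx$. We call the triple \emph{good} if this is the class of $W_S$ for all $|m|\gg0$. Since $H_m$ meets any given neighbourhood of $v$ for $|m|\gg0$, the notion does not depend on $B$ or on the coordinates.

\begin{lemma}\label{key}\
\begin{enumerate}
\item Goodness is locally constant as $v$ moves along $t_q=0$.
\item If $\Pi_\gamma(v)=0$, then $(v,q,\gamma)$ is good if and only if $W_v^\gamma\approx W_S$.
\item If $q'$ is any node of $W_v$, then $(v,q,\gamma)$ is good if and only if $(v,q,\gamma+\delta_{q'})$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v'\in B$ with $t(v')=0$. For $|m|\gg0$, the graph attached to the triple at $v'$ is a nonempty open subset of $H_m$.

(2) In this case $v\in H_m$ for every $m$, and $W_v^{\gamma+m\delta_q}\approx W_v^\gamma$ by Lemma \ref{node}(2).

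(3) For $q'=q$ this only shifts $m$. For $q'\ne q$, Lemmas \ref{node}(1) and \ref{jets} allow us to take $t_{q'}$ as one of the coordinates $w$. Let $u$ be the point of $H_m$ with $w=0$. Since $t_{q'}(u)=0$, it lies on the graphs of both triples, and the node $q'$ persists on $W_u$. By Lemma \ref{node}(2),
$$W_u^{\gamma+m\delta_q}\approx W_u^{\gamma+\delta_{q'}+m\delta_q}.$$
So the two triples define the same classes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{veryample} (1) and (2)]
For (1) it suffices, by Lemma \ref{key}(2), to show that every triple is good. By Lemma \ref{key}(1) we may assume that $v$ is general in $\cD$, and use the notation of Section \ref{monodromy}. By Lemma \ref{key}(3), goodness depends only on the image of $\gamma$ in $\Lambda$.

We check that the moves of Lemma \ref{moves} preserve goodness in both directions. The transvections are monodromies in $V'\setminus\cD'$, so Lemma \ref{key}(1) applies to them. Suppose next that $\langle\gamma,\alpha\rangle=0$. Transport $\gamma$ along the path defining $\alpha$, towards a member $W_u$ with a second node $q'$. The class $\gamma$ restricts to zero on the Milnor fibre of $q'$, so it comes from $H^3(W_u,\Z)$. The class $\alpha$ comes from $\pm\delta_{q'}$. Apply Lemma \ref{key}(1) along the path and Lemma \ref{key}(3) at $u$, and then return along the path.

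Finally, $(v,q,0)$ is good, because $W_v\approx W_S$ by Lemma \ref{family}. So all triples are good by Lemma \ref{moves}.

For (2), transport $\gamma$ along a path in $V\setminus\cD$ towards a member with one node. A torsion class has zero period and is orthogonal to the vanishing cycle. So it extends to the nodal member, with zero period by continuity. Now use Lemma \ref{family} and (1).
\end{proof}

\subsection{Producing a node}

\begin{proof}[Proof of Proposition \ref{veryample} (3)]
Let $B$ be a small ball around $v\in\cD$. Let $Z$ be an irreducible component of the germ at $v$ of $\cD\cap\{\Pi_\gamma=0\}$. It has codimension at most two in $V$. If $Z\not\subset\cC$, there is a disc in $Z$ through $v$ whose general member is nodal. Then Lemma \ref{family} and (1) finish the proof.

Suppose that $Z\subset\cC$. Since $\cC$ has codimension two, $\Pi_\gamma$ vanishes on an open subset of $\cC$, containing a general point $u$. Apply Section \ref{monodromy} to $u$, in case $A_2$. Then $V'\subset\cC$, so $\Pi_\gamma$ vanishes on $V'$ near $u$. By analytic continuation in $V'\setminus\cD'$, the same holds for $\Pi_{T_\alpha\gamma}$, for every $\alpha\in\Phi$. Subtracting, we obtain
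$$\langle\gamma,\alpha\rangle\,\Pi_\alpha|_{V'}\equiv0 .$$
Near the end of the path defining $\alpha$, the function $\Pi_\alpha$ is a local equation of $\cD'$. So it is not identically zero, and $\langle\gamma,\alpha\rangle=0$.

By Proposition \ref{lattice}, $\gamma=0$ in $H^3(W_u,\Z)$. Hence $\Pi_\gamma$ vanishes on a neighbourhood of $u$ in $V$, and therefore on all of $B$. But then $Z$ has codimension one, contradicting $Z\subset\cC$.
\end{proof}

\section{Connecting $X$ to the quintic}\label{bases}

We now allow $L$ to be only nef. We simplify the base one curve at a time.

\subsection{Contraction of a $(-1)$-curve}

\begin{proposition}\label{down}
Let $L$ be nef, and let $S\to S'$ contract a $(-1)$-curve $C$. Let $W_v$ be a model. If $K_S^2=0$, assume that its singularities are isolated. Then every twist $W_v^\gamma$ is connected by transitions to a twist of a singular Weierstrass model over $S'$.
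\end{proposition}

\begin{proof}
Call $u\in V$ \emph{bad} if $H^2(C,R^1\rho_*\Z)\ne0$ for $W_u$. This is a constructible condition.

\medskip
\emph{Claim.} Near $v$, the bad set has codimension at least two.

\emph{Proof of Claim.} If $\Delta|_C\ne0$, the group in question is the group of monodromy coinvariants of the first cohomology of a fibre. So, for bad $u$, either $\Delta|_C=0$ or the elliptic surface over $C$ has a nonzero torsion section of prime order.

Assume first that $K_S^2>0$. The pairs $(f,g)$ on $C$ lie in $H^0(\cO(4))\oplus H^0(\cO(6))$, of dimension $12$. Those with $\Delta=0$ depend on three parameters. A nonzero torsion section misses the zero section, so its coordinates are $x\in H^0(\cO(2))$ and $y\in H^0(\cO(3))$. If its order is two, then $y=0$, and $(x,f)$ determines $g$. If its order is an odd prime, the division polynomial shows that $(x,y)$ determines $(f,g)$ up to finitely many choices. So the bad pairs form a set of dimension at most $8$.

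It is therefore enough to see that the restrictions from $S$ form a space of dimension at least $10$. If $|L|$ has no base point on $C$, restriction is surjective. Otherwise $K_S^2=1$, and $C$ lies in a member of the pencil $|L|$. The anticanonical model of $S$ is a sextic in $\PP(1,1,2,3)$, and $C$ maps onto an integral Weierstrass cubic in it. So $H^0(L^n)$ restricts to a space of dimension $n$ on $C$, and $4+6=10$.

Assume now that $K_S^2=0$. All members near $v$ have isolated singularities. By the Riemann--Roch formula there is a nonzero $\sigma\in H^0(L)$, with divisor $D$. The sections $f^3$ and $g^2$ are not both constant multiples of $\sigma^{12}$, since otherwise $W_u$ would be singular along a curve over $D$. So $h^0(L^{12})\ge2$, and $S$ is a Halphen surface. That is, there is an elliptic fibration $h:S\to\PP^1$ with $h^*(\infty)=kD$ for some $k\geq1$, and the sections of $L^n$ are $\sigma^n$ times the polynomials in $h$ of degree at most $n/k$. Thus
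$$f=\sigma^4f_0(h),\qquad g=\sigma^6g_0(h).$$
The polynomials $f_0$ and $g_0$ are not both constant, so $k\le6$.

Outside $D$, the threefold $W_u$ is the pull-back by $h$ of the surface $y^2=x^3+f_0x+g_0$. Near a point of $D$, it is the pull-back of a Weierstrass surface by the function $h^{-1/k}$. Both surfaces are smooth, because the singularities of $W_u$ are isolated. Since $C\cdot D=1$, the function $h^{-1/k}$ is a coordinate on $C$ at $C\cap D$, and $h|_C$ has degree $k$.

The substitutions $h\mapsto\lambda h+\mu$ act on the pairs $(f_0,g_0)$, and for a general pair $4f_0^3+27g_0^2$ has simple roots. So, outside a set of codimension two, at most one root is a branch value of $h|_C$, and that root is simple. The reducible fibres of the minimal elliptic surface over $C$ then have types $I_{e_i}$ with $\sum e_i\le k\le6$. By Shioda's formula \cite{Sh}, every nonzero section has height at least $2-\sum e_i/4>0$. So none is torsion. This proves the Claim.
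\medskip

The set $\{\Pi_\gamma=0\}$ has codimension at most one. By the Claim and Lemma \ref{family}, we may deform $W_v^\gamma$ and assume that $v$ is not bad. Let $U$ be the inverse image of a sufficiently small ball $U'$ around the image $P$ of $C$. Then $\gamma$ vanishes in $H^2(U,R^1\rho_*\Z)$, and $H^1(U,K_S)=0$. By (\ref{exp}), the twist is trivial over $U$.

Push $f$ and $g$ forward to $S'$. They have multiplicities at least $4$ and $6$ at $P$, so they define a singular Weierstrass threefold $W'$. It is normal and Gorenstein, and it is birational to $W_v$ by a map preserving the $3$-forms. So its singularities are canonical. Gluing $W'_{U'}$ to the part of $W_v^\gamma$ over $S\setminus C$ gives a twist of $W'$ which is bimeromorphic to $W_v^\gamma$.
\end{proof}

\subsection{The Hirzebruch surface $\mathbf F_2$}

\begin{proposition}\label{f2}
Let $S=\mathbf F_2$. Assume that $W_v$ is a singular model, or that $W_v$ is smooth and $\gamma$ is torsion. Then $W_v^\gamma$ is connected by transitions to $W_{\PP^1\times\PP^1}$.
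\end{proposition}

\begin{proof}
Deform $S=S_0$ to $S_\varepsilon\simeq\PP^1\times\PP^1$. Since $H^1(L^n)=0$ for $n>0$, the spaces $V$ form a vector bundle $\widetilde V$ over the $\varepsilon$-disc. Lemmas \ref{family} and \ref{node}, and parts (1) and (2) of Lemma \ref{key}, hold on $\widetilde V$ with the same proofs. If $W_v$ is smooth and $\gamma$ is torsion, then $\Pi_\gamma\equiv0$. So we may move to $\varepsilon\neq0$ and use Proposition \ref{veryample}(2).

Let $W_v$ be singular. We first check that, for $\varepsilon=0$, the locus $\cD$ has pure codimension one and $\cC$ has codimension at least two. Away from the negative section $E$, the bundle $L$ defines an embedding, and the count of Section \ref{monodromy} applies. Near $E=\{s=0\}$ we have
$$F=F_0(x)+sF_1(x,z)+O(s^2),$$
where $z$ is a coordinate on $E$. Here $F_0$ is an arbitrary monic cubic with constant coefficients, and for given $x$ the polynomial $F_1(x,\cdot)$ is an arbitrary section of $\cO_E(2)$. A singular point over $E$ exists exactly when $F_0$ has a multiple root $x$, and it lies at a zero of $F_1(x,\cdot)$. It is a node unless the root is triple or the zero is multiple. This gives the codimensions.

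So the nodal members are dense in $\cD$. Each of them lies on a hypersurface of singular members in $\widetilde V$, and hence so does $v$. Let $Z$ be a component at $v$ of the intersection of such a hypersurface with $\Pi_\gamma=0$.

If $Z\not\subset\{\varepsilon=0\}$, we deform along $Z$ and use Proposition \ref{veryample}(3). Otherwise $Z$ has codimension one in $V$, and we can deform along $Z$ to a nodal member $W_u$, with a node $q$. The hypersurface $t_q=0$ is transverse to $\varepsilon=0$. So the triple $(u,q,\gamma)$ moves to a triple over $\PP^1\times\PP^1$, where all triples are good. Lemma \ref{key}(1) and (2) give $W_u^\gamma\approx W_{\PP^1\times\PP^1}$.
\end{proof}

\subsection{Synthesis}

\begin{proof}[Proof of Theorem \ref{conifold}]
By Lemma \ref{numsec} and Proposition \ref{istwist}, $X$ is bimeromorphic to a twist $W_v^\gamma$. The threefold $W_v$ can be singular only over ordinary double points of $\Delta=4f^3+27g^2$. At such a point $f$ and $g$ do not both vanish. So $W_v$ has a local equation $y^2=x^2+(\text{unit})\cdot\Delta$, which is a node. By Proposition \ref{veryample}(1) or (2), $X\approx W_S$.

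It remains to connect $W_S$ to the quintic. Let $X_1$ be a general anticanonical divisor in $S\times\PP^2$. It is the pull-back of the universal plane cubic by a general projective translate of the anticanonical embedding $S\to\PP^9$. Non-integral cubics have codimension two. The general one is the union of a line and a transverse conic, and its two nodes are smoothed independently. By Kleiman's transversality theorem, $X_1\to S$ satisfies the assumptions of Theorem \ref{conifold}. So $X_1\approx W_S$ by the first paragraph.

The surface $S$ is one of the following: $\PP^2$; $\PP^1\times\PP^1$; a complete intersection of $r\le3$ bilinear divisors in $\PP^2\times(\PP^1)^r$; a divisor of type $(2,1)$ in $\PP^2\times\PP^1$; an intersection of two quadrics; a cubic. So $X_1$ is deformation equivalent to a complete intersection in a product of projective spaces. Any two Calabi--Yau threefolds of this kind are conifold equivalent (\cite{GH}, \cite[Theorem 1.1]{Wa}), and the quintic is one of them.
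\end{proof}

\begin{proof}[Proof of Theorem \ref{twists}]
Contracting a $(-1)$-curve keeps $-K_S$ nef and big. By Proposition \ref{down}, we may therefore assume that $S$ is $\PP^2$, $\PP^1\times\PP^1$ or $\mathbf F_2$. By Propositions \ref{veryample}(3) and \ref{f2}, the twist is connected by transitions to $W_{\PP^2}$ or to $W_{\PP^1\times\PP^1}$. We have just seen that both are conifold equivalent to the quintic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{numsec} and Proposition \ref{istwist}, $S$ is smooth and rational, $-K_S$ is nef, and $X$ is bimeromorphic to a twist $W_v^\gamma$ of a model. If $K_S^2=0$, we are in case (1), and the singularities of $W_v$ are isolated.

If $S$ contains a $(-1)$-curve, apply Proposition \ref{down}. The new base has nef and big anticanonical class, so Theorem \ref{twists} applies. Otherwise $S$ is $\PP^2$, $\PP^1\times\PP^1$ or $\mathbf F_2$. If $W_v$ is singular, Theorem \ref{twists} applies directly. If $W_v$ is smooth, then $\gamma$ is torsion. In that case Proposition \ref{veryample}(2) or Proposition \ref{f2} connects $X$ to $W_{\PP^2}$ or $W_{\PP^1\times\PP^1}$, and hence to the quintic.
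\end{proof}

In case (2), the split Kodaira fibres were used only to produce a numerical section. So the conclusion holds for every genus one fibration with a numerical section over such a base, even if some fibres have dimension two.

\end{document}
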